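\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\M}{\mathcal M}
\newcommand{\di}{\partial^{-1}}

\begin{document}

\title[Sharp bounds for backward blow-up]
{Sharp bounds for the backward blow-up of KdV-Burgers-Sivashinsky equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large a solution of the periodic KdV-Burgers-Sivashinsky equation can be at time $t$, over all initial data. Without forcing, its root mean square is at most a constant times $(L+|\gamma|/\nu)(|\beta|+1/t)$, where $L$ is the period, $\gamma$ the dispersion, $\nu$ the viscosity and $\beta$ the growth rate. This is optimal in all five quantities. It gives the sharp form of the backward blow-up theorem of Guo and Titi, whose bound was of order $t^{-4}$, and the sharp size of the global attractor. We also prove backward blow-up, with the optimal rate $t^{-2/s}$, for fractional dissipation of every order $0<s<2$. Finally, for a dissipation of strength $\log^p|k|$, a bound independent of the data holds at all positive times exactly when $p>1$. The main tool is the lowest eigenvalue of a perturbed Lax operator.
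\end{abstract}

\maketitle

\section{Introduction}
We study the following equation on $\mathbb T=\mathbb R/L\mathbb Z$:
\begin{align}\label{KBS}
u_t+\nu\Lambda^s u+uu_x-\beta u+\gamma u_{xxx}=f,\qquad u(0)=u_0 .
\end{align}
Here $\Lambda=(-\partial_{xx})^{1/2}$, $0<s\le 2$, $\nu>0$, $\beta\in\mathbb R$ and $\gamma\ne0$. The functions $u_0$ and $f=f(x)$ are real and have mean zero. For $s=2$ this is the KdV-Burgers-Sivashinsky (KBS) equation of Guo and Titi \cite{GT}.

Let $H$ and $V$ be the mean-zero subspaces of $L^2(\mathbb T)$ and $H^1(\mathbb T)$. When $s=2$ we allow $u_0\in H$ and $f\in V'$, and $u$ is the usual weak solution. When $s<2$ we take $u_0$ and $f$ smooth, and then $u$ is smooth for all $t\ge0$ (see the appendix). Put
\begin{align*}
\|u\|=\Big(\frac1L\int_{\mathbb T}u^2dx\Big)^{1/2},\quad
R(t)=\sup_{u_0}\|u(t)\|,\quad
\omega=|\beta|+\frac1t,\quad \xi_1=\frac{2\pi}{L}.
\end{align*}
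The function $R$ is nonincreasing, and a state of norm greater than $R(t)$ cannot be continued backward for time $t$. Our main result determines $R$.

\begin{theorem}\label{main}
Below, $C$ and $c>0$ depend only on $s$. The constant $C_f$ is independent of $t$ and $\beta$, and vanishes when $f=0$.
\begin{enumerate}[(i)]
\item Let $s=2$ and $f\in V'$. For all $t>0$,
\[
R(t)\le\Big(6L+77\,\frac{|\gamma|}{\nu}\Big)\omega+C_f .
\]
\item Let $0<s<2$ and let $f$ be smooth. For all $t>0$,
\[
R(t)\le C\Big(L\omega+|\gamma|\Big(\frac{\omega}{\nu}\Big)^{2/s}\Big)+C_f .
\]
\item Let $0<s\le2$, $\beta\ge0$ and $f=0$. Whenever $\omega\ge2\nu\xi_1^s$,
\[
R(t)\ge c\Big(L\omega+|\gamma|\Big(\frac{\omega}{\nu}\Big)^{2/s}\Big).
\]
\end{enumerate}
\end{theorem}

The condition on $\omega$ in (iii) holds for all small $t$, and for all $t$ if $\beta\ge2\nu\xi_1^s$. Some such condition is needed, since $R$ decays exponentially when $\beta<\nu\xi_1^s$.

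\begin{corollary}\label{cor}
For every $0<s\le2$, a solution of \eqref{KBS} defined for all $t\in\mathbb R$ is bounded in $H$. For $s=2$, with $\mathcal L=6L+77|\gamma|/\nu$, the following also hold.
\begin{enumerate}[(i)]
\item If a solution exists on $[-T,0]$ and $\|u(0)\|>\mathcal L|\beta|+C_f$, then
\[
T\le\frac{\mathcal L}{\|u(0)\|-\mathcal L|\beta|-C_f}.
\]
\item If $f=0$ and $\beta\ge2\nu\xi_1^2$, then the global attractor $\mathcal A$ satisfies
\[
c\beta\mathcal L\le\max_{u\in\mathcal A}\|u\|\le\beta\mathcal L .
\]
\end{enumerate}
\end{corollary}

Interest in backward behavior goes back to the conjecture of Bardos and Tartar \cite{BT} that the 2D periodic Navier-Stokes semigroup has dense range. Constantin, Foias, Kukavica and Majda \cite{CFKM} constructed many Navier-Stokes solutions that exist for all negative times; see \cite{BLT} for recent work on the conjecture. Kukavica and Malcok \cite{KM} found the opposite behavior for the Kuramoto-Sivashinsky equation, where only the solutions on the attractor exist for all negative times.

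Guo and Titi \cite[Theorem 1.1]{GT} proved the same for the KBS equation. Their proof bounds the backward lifespan by $O(\|u(0)\|^{-1/4})$, which gives $R(t)=O(t^{-4})$. Their absorbing ball has $L^2$ radius of order $|\gamma|\nu^{-2}\beta^{5/2}L^{5/2}$. By the results above, the correct orders are $\|u(0)\|^{-1}$, $t^{-1}$ and $\beta L^{1/2}(L+|\gamma|/\nu)$. Guo and Titi also observed that every solution exists for all $t\in\mathbb R$ when the damping has order $s=0$. Theorem \ref{main} covers the whole interval between their two cases, and shows that blow-up begins as soon as $s>0$.

Two later results on the Kuramoto-Sivashinsky equation are close to ours. Kostianko, Titi and Zelik \cite{KTZ} added a KdV term and showed that, with the other parameters fixed, the attractor grows linearly with the dispersion. Ingimarson, Kukavica and Xu \cite{IKX} proved $\|u(t)\|_{L^2}\le CL^{5/6}+CL^{3/2}/t$ without dispersion; their last term corresponds to our $L/t$. Both papers have a fourth-order dissipation, which dominates $u_{xxx}$ at high frequencies. In \eqref{KBS} the dispersion dominates.

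The proofs in \cite{GT,KM} use Goodman's method \cite{Go}, in which $u$ is compared with the translates of one gauge function. The dispersion then enters as an error term. We use instead the lowest eigenvalue of the KdV Lax operator, after adding to its potential the primitive of a conserved density. For $s=2$ the derivative of this eigenvalue is an exact sum of squares, apart from the source terms. For $s<2$ a different density is needed, and a second argument passes from the eigenvalue to the energy.

Several ingredients are known. The isospectrality of KdV is due to Gardner, Greene, Kruskal and Miura \cite{GGKM}, and the drift of an eigenvalue under viscosity is used heuristically in \cite[Section 4]{GT}. We invert the Miura map \cite{Mi} by positive solutions of the Schr\"odinger equation, as in \cite{BK,KPST}. The conserved density $1/(2g)$, where $g$ is the diagonal Green's function, and its concavity are taken from Killip and Vi\c san \cite{KV}. The positivity of the quantity $\Gamma$ below is the inequality of C\'ordoba and C\'ordoba \cite{CC}. Pairing two conservation laws, as in subsection \ref{sec-energy}, is the div-curl idea of Murat and Tartar, in the quantitative form used in \cite{GJO,GP}.

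Throughout, $\av{\phi}$ is the mean of $\phi$ over $\mathbb T$, $\|\phi\|_p=\av{|\phi|^p}^{1/p}$, and $\delta_y\phi=\phi(\cdot+y)-\phi$. Primes and dots denote derivatives in $x$ and $t$. We write $\di\phi$ for the mean-zero primitive of $\phi-\av\phi$. The operator $\di$ is skew-symmetric, and its sawtooth kernel gives
\begin{align}\label{saw}
\|\di\phi\|_\infty\le\frac L2\|\phi\|_1,\qquad \|\di\phi\|_\infty\le\frac{L}{\sqrt{12}}\|\phi\|.
\end{align}
Unless stated otherwise, $C$ and $c$ are positive constants depending at most on $s$.

Section \ref{sec-2} proves Theorem \ref{main} and Corollary \ref{cor}. Section \ref{sec-3} treats dissipation weaker than any power. Section \ref{sec-4} interprets the bounds and lists what remains open. The appendix proves the existence of smooth solutions.

\section{Proof of Theorem \ref{main}}\label{sec-2}
Replacing $u(x,t)$ by $-u(-x,t)$, we may assume $\gamma>0$. Write $u(x,t)=-6\gamma q(x,\gamma t)$, and rename $\gamma t$, $\nu/\gamma$, $\beta/\gamma$, $-f/(6\gamma^2)$ as $t$, $\nu$, $\beta$, $f$. The new $\omega$ is the old one divided by $\gamma$, and
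\begin{align}\label{q}
q_t=-q'''+6qq'-\M q+\beta q+f,
\end{align}
with $\M=\nu\Lambda^s$. The energy identity is
\begin{align}\label{en}
\frac12\frac{d}{dt}\|q\|^2+\av{q\M q}=\beta\|q\|^2+\av{fq}.
\end{align}

With section \ref{sec-3} in mind, we allow $\M$ to be either $-\nu\partial_{xx}$ or
\begin{align}\label{levy}
\M\phi=-\,\mathrm{p.v.}\int_{\mathbb R}\delta_y\phi\,J(y)\,dy .
\end{align}
Here $J\ge0$ is even, nonincreasing on $(0,\infty)$, and $\int\min(1,y^2)J\,dy<\infty$. We measure the strength of \eqref{levy} by
\[
\ell(N)=\int_{1/N}^\infty J(y)\,dy .
\]
The operator $\nu\Lambda^s$, $0<s<2$, has $J=c_s\nu|y|^{-1-s}$ and $\ell(N)=c_s\nu N^s/s$.

Put $\Gamma(\phi)=2\phi\M\phi-\M(\phi^2)$. This equals $2\nu(\phi')^2$ in the local case and $\int(\delta_y\phi)^2J\,dy$ in the nonlocal case. If $p=w'+w^2-z$ with $z$ independent of $x$, direct differentiation gives
\begin{align}\label{miura}
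-p'''+6pp'-\M p=(\partial+2w)\big(-w'''+(2w^3-6zw)'-\M w\big)+\Gamma(w).
\end{align}

\subsection{The lowest eigenvalue of a perturbed Lax operator}
For a smooth periodic $p$, let $-\lambda[p]$ be the lowest periodic eigenvalue of $-\partial_{xx}+p$. It is simple and has an eigenfunction $\psi>0$ with $\av{\psi^2}=1$. A constant test function shows that $\lambda[p]\ge0$ if $\av p=0$. With $\rho=\psi^2$ and $w=\psi'/\psi$ we have
\begin{align}\label{gs}
p=w'+w^2-\lambda[p],\qquad\rho'=2w\rho,\qquad\av{\rho w'}=-2\av{\rho w^2}.
\end{align}

\begin{lemma}\label{tilt}
Let $q$ be a smooth solution of \eqref{q}, and let $\Phi$ be smooth and periodic with
$\Phi_t=-\Phi'''-\M\Phi+\beta\Phi+G$.
Let $\lambda,\rho,w$ be associated with $p=q-\Phi$. Then
\begin{align}\label{tilt1}
-\dot\lambda=\av{\rho\,(6(q-w')\Phi'-G)}+\av{\rho\Gamma(w)}
-\beta\big(\lambda+\av{\rho w^2}\big)+\av{\rho f}.
\end{align}
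\end{lemma}

\begin{proof}
Since the eigenvalue is simple, $-\dot\lambda=\av{\rho p_t}$. Also
\[
p_t=(-p'''+6pp'-\M p)+6\Phi p'+6q\Phi'+\beta p+f-G .
\]
For every periodic $\phi$ we have $\av{\rho(\partial+2w)\phi}=\av{(\rho\phi)'}=0$. So by \eqref{miura} the bracket contributes $\av{\rho\Gamma(w)}$. Next, $\rho p'=(\rho w')'$ gives $\av{\rho\Phi p'}=-\av{\rho w'\Phi'}$. Finally, $\av{\rho p}=-\lambda-\av{\rho w^2}$ by \eqref{gs}.
\end{proof}

\subsection{The upper bound for the KBS equation}
\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $F=\di f$. Weak solutions depend continuously on $(u_0,f)\in H\times V'$, and our bound will depend on $f$ only through an upper bound for $\|F\|$. We may therefore truncate Fourier series and assume that the data are smooth.

Apply Lemma \ref{tilt} with $\Phi=\frac\nu3\di q$, for which $G=\nu(q^2-\|q\|^2)+\frac\nu3F$. Then
\[
6(q-w')\Phi'-G+\Gamma(w)=\nu\big((q-w')^2+(w')^2+\|q\|^2\big)-\tfrac\nu3F .
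\]
Setting $k^2=\av{\rho w^2}$ and $D^2=\av{\rho(q-w')^2}+\av{\rho(w')^2}+\|q\|^2$, we obtain the identity
\begin{align}\label{key}
\dot\lambda=-\nu D^2+\beta(\lambda+k^2)+\av{\rho F(2w+\tfrac\nu3)} .
\end{align}
We have $\lambda\ge0$. By \eqref{gs}, \eqref{saw} and the Cauchy-Schwarz inequality, $k^2\le D$ and
\begin{align}\label{theta}
\lambda+k^2=-\av{\rho(q-w')}-\av{\rho w'}+\av{\rho\Phi}\le\Theta D,
\end{align}
where $\Theta^2=2+\nu^2L^2/108$.

Moreover $\|\rho\|_\infty\le1+\frac L2\|\rho'\|_1\le1+Lk$. Hence the last term of \eqref{key} is at most
\[
\|F\|\,(1+L\sqrt D)^{1/2}(2\sqrt D+\nu)\le\frac\nu4D^2+\frac\nu2a^2 .
\]
Here $a\ge0$ depends only on $\|F\|,\nu,L$, and $a=0$ if $f=0$. Using also $|\beta|\Theta D\le\frac\nu4D^2+\beta^2\Theta^2/\nu$, we find
\begin{align}\label{ode}
\dot\lambda\le-\frac\nu2(D^2-b^2),\qquad b=\frac{\sqrt2\,|\beta|\Theta}{\nu}+a .
\end{align}
By \eqref{theta}, this gives $\dot\lambda\le-\frac{\nu}{2\Theta^2}(\lambda-\Theta b)^2$ whenever $\lambda>\Theta b$. Therefore
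\[
\lambda(t)\le\Theta b+\frac{2\Theta^2}{\nu t}\qquad\text{for all }t>0 .
\]

Now fix $t$ and let $\tau=1/(2\omega)\le t/2$. Integrate \eqref{ode} over $[t-\tau,t]$, and use $D\ge\|q\|$ and $\lambda(t)\ge0$. At some time $t'$ in this interval,
\[
\|q(t')\|^2\le b^2+\frac{2\lambda(t-\tau)}{\nu\tau}\le\Big(b+\frac{4\Theta\omega}{\nu}\Big)^2 .
\]
By \eqref{en}, $\frac d{dt}\|q\|^2\le(2|\beta|-\nu\xi_1^2)\|q\|^2+\|F\|^2/\nu$. Since $2|\beta|\tau\le1$, it follows that
\[
\|q(t)\|\le\sqrt e\,\Big((4+\sqrt2)\frac{\Theta\omega}{\nu}+a+\frac{\|F\|}{\nu\xi_1}\Big).
\]
Finally, $\sqrt e\,(4+\sqrt2)<9$ and $\Theta/\nu\le\sqrt2/\nu+L/\sqrt{108}$. Multiplying by $6\gamma$ and returning to the original variables gives (i).
\end{proof}

\begin{remark}
The functional just used is the maximum of
$-\av{(\psi')^2}-\av{q(\psi^2+\frac\nu3\di\psi^2)}$ over $\av{\psi^2}=1$. When $\psi^2$ is a narrow bump, $\di\psi^2$ is a sawtooth like Goodman's gauge function. We are thus optimizing over the shape of the gauge as well as its position.
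\end{remark}

\subsection{Estimates for nonlocal dissipation}
In this subsection and the next, $\M$ is any operator of the form \eqref{levy}, and all constants are absolute. Now $\Gamma(w)$ does not control $(w')^2$. It does control $w^2$, in the following sense.

\begin{lemma}\label{poin}
Let $\rho>0$ be smooth and periodic, and let $w=\rho'/(2\rho)$. For every $N>0$,
\[
\ell(N)\big(\av{\rho w^2}-2N^2\av\rho\big)\le2\av{\rho\Gamma(w)} .
\]
\end{lemma}

\begin{proof}
For $y>0$ let $a^\pm(x)=\frac1y\int_0^yw(x\pm z)\,dz$. Then
\[
\rho(x\pm y)=\rho(x)e^{\pm2ya^\pm}\ge2y^2\rho(x)\max(\pm a^\pm,0)^2 .
\]
Also $w^2\le2\sum_\pm\big(\max(\pm a^\pm,0)^2+(w-a^\pm)^2\big)$. Hence
\[
\av{\rho w^2}\le\frac2{y^2}\av\rho+\frac2y\int_{-y}^y\av{\rho(\delta_zw)^2}\,dz .
\]
We may assume that $X=\av{\rho w^2}-2N^2\av\rho$ is positive. For $y>1/N$ we then have $yX\le2\int_{-y}^y\av{\rho(\delta_zw)^2}dz$. Integrate this over $y>1/N$ against the positive measure $-dJ(y)$, and use $\int_{1/N}^\infty y\,(-dJ)\ge\ell(N)$.
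\end{proof}

Next we introduce the conserved densities. We use a standard fact of Floquet theory \cite{Ea}. If $K^2>\lambda[q]$, the equation $\psi''=(q+K^2)\psi$ has positive solutions $\psi_\pm$ such that $e^{\mp\theta x}\psi_\pm$ are periodic for some $\theta>0$. They depend smoothly on parameters. For such $K>0$ put
\[
w_\pm=\pm\frac{\psi_\pm'}{\psi_\pm},\quad r=\frac{w_++w_-}2,\quad v=\frac{w_+-w_-}2,\quad g=\frac1{2r}.
\]
Then $\pm w_\pm'+w_\pm^2=q+K^2$, so $r'=-2rv$. Since $\av{w_\pm}=\av r=\theta>0$, we have $r>0$. Moreover
\begin{align}\label{rv}
g'=2vg,\qquad\av{w_\pm^2}=\av{r^2+v^2}=K^2 .
\end{align}
If $a$ is periodic with positive mean, then $\pm\partial+a$ is invertible on periodic functions, and an integrating factor shows that the inverse preserves positivity. This applies to $\mathcal T_\pm=(\pm\partial+2w_\pm)^{-1}$. Since $(\mp\partial+2w_\pm)g=1$,
\begin{align}\label{Tg}
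\av{\mathcal T_\pm\phi}=\av{g\phi},\qquad\|\mathcal T_\pm\phi\|_1\le\av{g|\phi|}.
\end{align}

\begin{lemma}\label{ric}
The functions $w_\pm$ are strictly increasing in $K$. If $\kappa>0$ and $\lambda[q]\le\kappa^2\le K^2/2$, then
\begin{gather*}
0\le K-\av r\le\kappa^2/K,\qquad\|w_\pm-K\|^2=2K(K-\av r)\le2\kappa^2,\\
\av g\le C/K,\qquad\av{g(r-K)^2}\le C\kappa .
\end{gather*}
\end{lemma}

\begin{proof}
Let $z=K^2$. Differentiating the Riccati equations gives $\partial_zw_\pm=\mathcal T_\pm1>0$ and $\partial_z^2w_\pm=-2\mathcal T_\pm\big((\partial_zw_\pm)^2\big)<0$. So $\av r$ is concave in $z$, with derivative $\av g$. Since $\partial_z\av r^2=\av r\av{1/r}\ge1$, we get
\[
z-\kappa^2\le\av r^2\le z\qquad\text{for all }z>\kappa^2 .
\]
Together with \eqref{rv}, this proves the first line. Concavity on the interval $[K^2-\kappa(K-\kappa),K^2]$ gives
\[
\av g\le\frac{K-\sqrt{K(K-\kappa)}}{\kappa(K-\kappa)}\le\frac{K}{2(K-\kappa)^2}\le\frac1{2K}+\frac{C\kappa}{K^2}.
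\]
The last claim follows from $\av{g(r-K)^2}=\frac12\av r-K+K^2\av g$.
\end{proof}

Let $q$ solve \eqref{q}, and keep $K$ fixed. Apply \eqref{miura} with $w=\pm w_\pm$, and note that $(\pm\partial+2w_\pm)(w_\pm-K)=q+(w_\pm-K)^2$. This gives
\begin{align}\label{mkdv}
\partial_tw_\pm=-w_\pm'''+(2w_\pm^3-6K^2w_\pm)'-\M w_\pm+\beta(w_\pm-K)+\mu_\pm,
\end{align}
where $\mu_\pm=\mathcal T_\pm\big(\Gamma(w_\pm)-\beta(w_\pm-K)^2+f\big)$.

\begin{lemma}\label{prod}
Suppose that $\lambda[q]\le\kappa^2\le K^2/2$ on a time interval $I$ of length $T$, and that $|\beta|T\le1$, $\|f\|_\infty T\le\kappa^2$ and $\ell(\kappa)T\ge4$. Then
\[
\int_I\Big(\av{g\Gamma(w_\pm)}+\|\mu_\pm\|_1+\frac1T\av{gv^2}\Big)dt\le C\kappa .
\]
\end{lemma}

\begin{proof}
Let $P=\frac12\sum_\pm\av{g\Gamma(w_\pm)}=\av{g\Gamma(r)}+\av{g\Gamma(v)}$. Lemma \ref{poin}, with $\rho=g$ and $N=\kappa$, and Lemma \ref{ric} give $\av{gv^2}\le C\kappa+TP/2$. Therefore
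\[
Q:=|\beta|\av{g((r-K)^2+v^2)}+\av{g|f|}\le\frac{C\kappa}T+\frac P2 .
\]
By \eqref{mkdv} and \eqref{Tg},
\[
\frac d{dt}\av r\ge P-Q-|\beta|(K-\av r)\ge\frac P2-\frac{C\kappa}T .
\]
Since $K-\kappa\le\av r\le K$, we conclude that $\int_IP\,dt\le C\kappa$. It remains to note that $\|\mu_\pm\|_1\le2(P+Q)$.
\end{proof}

\subsection{Decay of the lowest eigenvalue}
\begin{proposition}\label{step1}
There is an absolute constant $A\ge64$ with the following property. Suppose that
\[
K^2T\ge AL,\quad\ell(K/A)T\ge A,\quad A|\beta|T\le1,\quad A\|f\|_\infty T\le K^2 .
\]
If $\lambda[q(t_0)]\le K^2/4$, then $\lambda[q(t_0+T)]\le3K^2/16$.
\end{proposition}

\begin{proof}
Let $I=[t_0,t_0+T]$. Lemma \ref{tilt} with $\Phi=0$ and Lemma \ref{poin} with $N=K$ give
\[
\frac d{dt}\lambda[q]\le|\beta|(\lambda[q]+2K^2)+\|f\|_\infty\le\frac{\lambda[q]+3K^2}{AT}.
\]
So $\lambda[q]\le K^2/2$ on $I$, and $\lambda[q]$ increases by at most $K^2/16$ over any subinterval. It therefore suffices to assume that $\lambda[q]\ge K^2/8$ throughout $I$ and to reach a contradiction. Note that Lemma \ref{prod} applies with $\kappa^2=K^2/2$.

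\smallskip
(1) \emph{The perturbation.} Let $\epsilon=A/(16KT)$ and $\Phi=\epsilon\di r$, and let $\lambda,\rho,w$ be associated with $q-\Phi$. Since $\epsilon L\le K/16$, \eqref{saw} gives $\|\Phi\|_\infty\le K^2/32$. Hence $|\lambda-\lambda[q]|\le K^2/32$, and
\[
0\le\lambda\le K^2,\qquad0<\zeta:=K^2-\lambda+\Phi\le\tfrac{15}{16}K^2 .
\]
By \eqref{mkdv}, Lemma \ref{tilt} applies with $G=\epsilon(j-\av j+\di\mu)$, where $j=w_+^3+w_-^3-6K^2r$ and $\mu=\frac12(\mu_++\mu_-)$. We have $q-w'=w^2+\zeta-K^2$ and $w_+^3+w_-^3=2r^3+6rv^2$. Thus
\begin{align}\label{flux}
\frac{6(q-w')\Phi'-G}{\epsilon}
={}&\sum_\pm\big(3(w^2+\zeta)w_\pm-w_\pm^3\big)-6\av r(w^2+\zeta)\notag\\
&+2\av{r^3}+6\av{rv^2}-\di\mu .
\end{align}

\smallskip
(2) \emph{The cubic terms.} Let $d_\pm=w_\pm\mp w$. Subtracting the Riccati equations gives
\[
\pm d_\pm'+(w_\pm\pm w)d_\pm=\zeta .
\]
Since $\zeta>0$ and $\av{w_\pm\pm w}=\av r>0$, we have $d_\pm>0$. The same equation yields
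\[
\pm(\rho d_\pm)'=\rho(\zeta-d_\pm^2),\qquad
\pm(\rho d_\pm^2)'=2\rho(\zeta d_\pm\mp wd_\pm^2-d_\pm^3).
\]
So $\av{\rho d_\pm^2}=\av{\rho\zeta}=:\sigma^2$ and $\av{\rho(\zeta d_\pm\mp wd_\pm^2)}=\av{\rho d_\pm^3}$. On the other hand,
\[
3(w^2+\zeta)w_\pm-w_\pm^3=3(\zeta d_\pm\mp wd_\pm^2)-d_\pm^3\pm(2w^3+3\zeta w).
\]
The last term cancels when the two signs are added. Hence the sum in \eqref{flux}, averaged against $\rho$, equals $2\av{\rho(d_+^3+d_-^3)}$. By H\"older's inequality this is at least $4\sigma^3$. Also $\av r\le\|r\|$ and $\av{r^3}\ge\|r\|^3$. Factoring $4\sigma^3-6\|r\|\sigma^2+2\|r\|^3$, we obtain
\begin{align}\label{X}
\av{\rho\,(6(q-w')\Phi'-G)}\ge\epsilon X-6\epsilon K\av{\rho w^2}-K\|\mu\|_1,
\end{align}
where
\[
X=2(\|r\|-\sigma)^2(\|r\|+2\sigma)+6\av{rv^2}\ge0 .
\]

\smallskip
(3) \emph{A lower bound for $X$.} By Lemma \ref{prod}, $\av{gv^2}\le CK$ on a subset of $I$ of measure at least $T/2$. Consider a time in this subset. If $\|r\|^2\ge\frac{31}{32}K^2$, then $X\ge cK^3$, because $\sigma^2\le\frac{15}{16}K^2$. Otherwise $\|v\|^2\ge K^2/32$ by \eqref{rv}, and then
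\[
\av{rv^2}\ge\frac{\|v\|^4}{2\av{gv^2}}\ge cK^3 .
\]
Consequently $\epsilon\int_IX\,dt\ge cAK^2$.

\smallskip
(4) \emph{Conclusion.} We have $6\epsilon K+|\beta|\le A/(2T)\le\ell(K/A)/2$. So Lemma \ref{poin} with $N=K/A$ gives
\[
(6\epsilon K+|\beta|)\av{\rho w^2}\le\av{\rho\Gamma(w)}+K^2/T .
\]
With \eqref{tilt1} and \eqref{X}, this yields $-\dot\lambda\ge\epsilon X-K\|\mu\|_1-3K^2/T$. Integrating over $I$ and using Lemma \ref{prod}, we find $K^2\ge cAK^2-CK^2$. The constants do not depend on $A$, so this is false for large $A$.
\end{proof}

\begin{corollary}\label{eig}
Fix $t>0$. For $j\ge0$ let $K_j^2=(4/3)^jK_0^2$ and $T_j=AL/K_j^2+A/\ell(K_j/A)$. If $\sum_jT_j\le1/(A\omega)$ and $A\|f\|_\infty T_0\le K_0^2$, then every smooth solution satisfies $\lambda[q]\le K_0^2$ on $[t/2,t]$.
\end{corollary}

\begin{proof}
Each pair $(K_j,T_j)$ satisfies the hypotheses of Proposition \ref{step1}. Choose $n$ with $\lambda[q]\le K_n^2/4$ on $[0,t]$. Given $t'\in[t/2,t]$, start at the time $t'-\sum_{j\le n}T_j\ge0$ and apply the proposition for $j=n,n-1,\dots,0$.
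\end{proof}

\subsection{The upper bound for fractional dissipation}\label{sec-energy}
Now let $\M=\nu\Lambda^s$ with $0<s<2$. The eigenvalue gives only a one-sided, weak bound on $q$. The next proposition converts it into a bound on $\|q\|$ of the same order.

\begin{proposition}\label{step2}
There are $\eta\in(0,\frac1{64}]$ and $B\ge1$, depending only on $s$, with the following property. Suppose that $\lambda[q]\le\eta^2U$ on $I=[t_0,t_0+T]$, and that
\[
T\ge B\Big(\frac LU+\frac1{\nu U^{s/2}}\Big),\quad8|\beta|T\le1,\quad\|f\|_\infty T\le\eta^2U,\quad\nu T\le L^s .
\]
If $\|q(t_0)\|\le U$, then $\|q(t_0+T)\|\le U/2$.
\end{proposition}

\begin{proof}
Let $\avv{\cdot}$ denote the mean over $\mathbb T\times I$. By \eqref{en},
\begin{align}\label{en2}
\|q\|\le2U\ \text{ on }I,\qquad\nu T\avv{|\Lambda^{s/2}q|^2}\le CU^2 .
\end{align}
It suffices to prove $\avv{q^2}\le U^2/16$. Indeed, then $\|q\|\le U/4$ at some time in $I$, and \eqref{en} gives $\|q(t_0+T)\|\le e^{1/8}(\frac14+\eta^2)U\le U/2$.

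Put $\kappa=\eta\sqrt U$. We shall choose $\eta$ first and $B$ afterwards, so we may assume that $\ell(\kappa)T\ge4$ and $\eta^{s/2}B\ge1$. Then Lemmas \ref{ric} and \ref{prod} apply whenever $K^2\ge2\kappa^2$. Write $w_K$ for the function $w_+$ with parameter $K$, and let $W_K=w_K-K$. Thus
\begin{align}\label{W}
q=W_K'+w_K^2-K^2=W_K'+2KW_K+W_K^2 .
\end{align}

\smallskip
(1) \emph{Bounds on $W_K$ for $K\ge4\kappa$.} At each point,
\begin{align}\label{pos}
|W_K'|+|W_{K/2}'|\le K^2/2\quad\Longrightarrow\quad w_K\ge K/2 .
\end{align}
Indeed, the hypothesis and \eqref{W} give $w_K^2-w_{K/2}^2\ge K^2/4$, and we know that $w_K>w_{K/2}$. At such a point $W_K^2+K|W_K|\le2|w_K^2-K^2|$. At every point $W_K^2+K|W_K|\le C(|w_K^2-K^2|+K^2)$. So, whether or not the hypothesis of \eqref{pos} holds,
\begin{align}\label{pt}
W_K^2+K|W_K|\le C\big(|q|+|W_K'|+|W_{K/2}'|\big).
\end{align}
Multiplying \eqref{W} by $W_K'$ gives $\|W_K'\|^2=\av{qW_K'}$. Hence $\|W_K'\|\le2U$, and likewise for $K/2$. By \eqref{pt},
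\begin{align}\label{Wn}
\|W_K\|_4^2+K\|W_K\|\le CU .
\end{align}
By interpolation,
\[
\|W_K'\|^2\le\|\Lambda^{s/2}q\|\,\|W_K'\|^{1-s/2}\|W_K\|^{s/2}\le CUK^{-s/2}\|\Lambda^{s/2}q\| .
\]
For $K\ge8\kappa$ let $E_K=|W_{K/2}'|+|W_K'|+|W_{2K}'|$. Then \eqref{en2} gives
\begin{align}\label{EK}
\avv{E_K^2}\le CU^2\min\big(1,(\nu K^sT)^{-1/2}\big).
\end{align}

\smallskip
(2) \emph{An interaction estimate.} Fix $K\ge8\kappa$, and let $\phi_1=W_K$ and $\phi_2=W_{2K}$. For $n=1,2$, equation \eqref{mkdv} reads
\[
\partial_t\phi_n=-\phi_n'''+j_n'-\M\phi_n+\beta\phi_n+\mu_n,\qquad j_n=2\phi_n^3+6nK\phi_n^2 .
\]
Let $Z=\av{\phi_2\,\di\phi_1}$ and $\mathcal I_K=\phi_1j_2-\phi_2j_1$. The dispersive terms cancel in $\dot Z$, and we get
\begin{align}\label{inter}
\av{\mathcal I_K}={}&-\dot Z+2\beta Z+\av{\mu_2\di\phi_1}-\av{\mu_1\di\phi_2}\notag\\
&+\av{\phi_1}\av{j_2}-\av{\phi_2}\av{j_1}+2\av{(\di\phi_2)\M\phi_1}.
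\end{align}
We have $\|\di\phi_n\|_\infty\le CLU/K$ and $\|\phi_n\|+\int_I\|\mu_n\|_1dt\le C\kappa$. So the first four terms have time average at most $CLU\kappa/(TK)$. By Lemma \ref{ric} and \eqref{Wn}, $|\av{\phi_n}|\le\kappa^2/K$ and $\|j_n\|_1\le CU^2/K$. So the next two terms are at most $CU^2\kappa^2/K^2$.

For the last term let $\Psi=\di\phi_2$. Then $\|\delta_y\Psi\|_p\le2\min(|y|,L)\|\phi_2\|_p$, while
\[
\int\min(y^2,L^2)J\,dy\le C\nu L^{2-s}\le CL^2/T .
\]
Hence $\|\Gamma(\Psi)\|_p\le CL^2T^{-1}\|\phi_2\|_{2p}^2$ for $p=1,2$. Let $r$ and $g$ have parameter $K$. Lemma \ref{ric} gives $\|r-K\|\le\|\phi_1\|$, so by \eqref{Wn}
\[
\av{r\Gamma(\Psi)}\le K\|\Gamma(\Psi)\|_1+\|\phi_1\|\,\|\Gamma(\Psi)\|_2\le\frac{CL^2U^2}{TK}.
\]
The Cauchy-Schwarz inequality gives
\[
|\av{\Psi\M\phi_1}|=\frac12\Big|\int\av{\delta_y\Psi\,\delta_y\phi_1}J\,dy\Big|
\le\av{g\Gamma(\phi_1)}^{1/2}\av{r\Gamma(\Psi)}^{1/2}.
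\]
By Lemma \ref{prod}, its time average is at most $CLUT^{-1}(\kappa/K)^{1/2}$. Since $L/T\le U$, we conclude from \eqref{inter} that
\begin{align}\label{Iup}
\avv{\mathcal I_K}\le CU^2(\kappa/K)^{1/2}.
\end{align}

\smallskip
(3) \emph{A pointwise lower bound.} Let $\Sigma=|q|+E_K$. We claim that
\begin{align}\label{Ilow}
\mathcal I_K\ge c\,q^2\,\mathbf 1_{\{K^2\le q<4K^2\}}-C\Sigma^{3/2}E_K^{1/2}.
\end{align}
By \eqref{pt}, $\phi_n^2\le C\Sigma$. By \eqref{W},
\[
\mathcal I_K=2K\phi_1\phi_2(2\phi_2-\phi_1)+2\phi_1\phi_2(\phi_1'-\phi_2').
\]
The second term is at most $C\Sigma E_K$ in absolute value. If $E_K>K^2/2$, then the first term and $q^2\mathbf 1_{\{K^2\le q<4K^2\}}$ are both bounded by $C\Sigma^{3/2}E_K^{1/2}$, and \eqref{Ilow} follows.

If $E_K\le K^2/2$, then $w_{2K}>w_K\ge K/2$ by \eqref{pos}. Let $h=(w_K^2+3K^2)^{1/2}$. Since $|w_{2K}^2-h^2|\le E_K$, the number $\phi_2$ differs by at most $E_K/K$ from
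\[
h-2K=\theta\phi_1,\qquad\theta=\frac{w_K+K}{h+2K}\in\Big(\frac13,1\Big).
\]
Therefore $\mathcal I_K\ge2K\theta(2\theta-1)\phi_1^3-C\Sigma E_K$. Now $2\theta-1=(2w_K-h)/(h+2K)$ has the sign of $w_K-K=\phi_1$, so the first term is nonnegative. If $q\ge K^2$, then $w_K^2\ge\frac32K^2$. In that case $\phi_1\ge cK$ and $2\theta-1\ge c$, so the first term is at least $cK^4$. This proves \eqref{Ilow}.

\smallskip
(4) \emph{Summation over scales.} Let $K_*=\sqrt{\eta U}=\kappa/\sqrt\eta\ge8\kappa$. By \eqref{EK} and H\"older's inequality,
\[
\avv{\Sigma^{3/2}E_K^{1/2}}\le CU^2(\nu K^sT)^{-1/8}.
\]
Also $\nu K_*^sT\ge\eta^{s/2}B$. Summing \eqref{Iup} and \eqref{Ilow} over $K=K_*,2K_*,4K_*,\dots$ bounds $\avv{q^2\mathbf 1_{\{q\ge K_*^2\}}}$. Where $q<K_*^2$ we have $|q|\le K_*^2+E_{K_*}$, because $q\ge W_{K_*}'-K_*^2$. Altogether,
\[
\avv{q^2}\le CU^2\big(\eta^{1/4}+(\eta^{s/2}B)^{-1/8}\big).
\]
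We finish by choosing $\eta$ small and then $B$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Let $\omega_0=\nu\xi_1^s/2$, and suppose first that $\omega\ge\omega_0$. Put
\[
U_*=L\omega+(\omega/\nu)^{2/s}+(L\|f\|_\infty)^{1/2}+(\|f\|_\infty/\nu)^{2/(2+s)} .
\]
Corollary \ref{eig} applies with $K_0^2=C_1U_*$ for a large $C_1=C_1(s)$. So $\lambda[q]\le C_1U_*$ on $[t/2,t]$.

Now let $U_j=2^jC_2U_*$ and $T_j=B(L/U_j+1/(\nu U_j^{s/2}))$. For large $C_2=C_2(s)$,
\[
C_1U_*\le\eta^2U_0,\qquad\sum_{j\ge0}T_j\le\frac1{8\omega},\qquad\|f\|_\infty T_0\le\eta^2U_0 .
\]
In particular $\nu T_j\le L^s$. Thus Proposition \ref{step2} applies to each pair $(U_j,T_j)$ on subintervals of $[t/2,t]$. Iterating it as in the proof of Corollary \ref{eig} gives $\|q(t)\|\le C_2U_*$. In the original variables this is (ii).

If $\omega<\omega_0$, then $t>1/\omega_0$ and $|\beta|<\omega_0$. By \eqref{en},
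\[
\|q(t)\|\le e^{1-\omega_0t}\|q(1/\omega_0)\|+\|f\|/\omega_0 .
\]
Apply the first case at the time $1/\omega_0$, and use $e^{-\omega_0t}\le C(\omega/\omega_0)^{2/s}\le C\omega/\omega_0$.
\end{proof}

\subsection{Optimality of the bounds}
\begin{proof}[Proof of Theorem \ref{main} (iii)]
Fix $t$ and write $m(k)=\nu|k|^s$. Let $\xi$ be a positive multiple of $\xi_1$ with $2m(\xi)\le\omega$, and let $q$ have initial value $a\cos\xi x$. Then $q$ has period $2\pi/\xi$. Mean-zero functions of this period satisfy $\|\phi\|_\infty\le C\|\phi'\|/\xi$. We make two choices of $\xi$ and $a$.

\smallskip
(1) \emph{The term $L\omega$.} Take $\xi=\xi_1$, and put
\[
Y=\frac{\|q''\|^2}{\xi^4\|q\|^2},\qquad N(a)=30\int_0^t\|q'\|_\infty\,dt' .
\]
We have $\av{q''(6qq')''}=15\av{q'(q'')^2}$. Since $m(k)$ and $k^4$ both increase with $|k|$, Chebyshev's sum inequality gives
\[
\frac{\av{q''\M q''}}{\|q''\|^2}\ge\frac{\av{q\M q}}{\|q\|^2}.
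\]
Hence $\dot Y\le30\|q'\|_\infty Y$ as long as $q\ne0$, and $Y(0)=1$.

Suppose that $a>0$ and $N(a)\le\log2$. Then $Y\le2$, so $\av{q\M q}\le m(\xi)Y^{s/4}\|q\|^2\le\frac34\omega\|q\|^2$. By \eqref{en}, the logarithmic derivative of $\|q\|$ is at least $\beta-\frac34\omega=\frac\omega4-\frac1t$. So $q$ does not vanish, and
\begin{align}\label{grow}
e^{-1}\|q(0)\|\le\|q(t')\|\le e^{1-\omega(t-t')/4}\|q(t)\|,\qquad0\le t'\le t .
\end{align}
The first inequality gives $N(a)\ge ca\xi t$. Thus $N(a)\le\log2$ fails for large $a$, and by continuity we can choose $a$ with $N(a)=\log2$. Since $Y\le2$, we have $\|q'\|_\infty\le C\xi\|q\|$. The second inequality in \eqref{grow} now gives $\log2\le C\xi\|q(t)\|/\omega$. That is, $\|q(t)\|\ge cL\omega$.

\smallskip
(2) \emph{The term $(\omega/\nu)^{2/s}$.} Take the largest admissible $\xi$, so that $\beta\le\omega\le8m(\xi)$. The quantity
\[
\mathcal G=\tfrac32\xi^2\|q\|^2-\|q'\|^2-2\av{q^3}
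\]
is conserved by KdV. With $\bar m=m(\sqrt{3/2}\,\xi)$, equation \eqref{q} gives
\begin{align*}
\tfrac12\dot{\mathcal G}-(\beta-\bar m)\mathcal G
={}&\sum_k(k^2-\tfrac32\xi^2)(m(k)-\bar m)|\hat q_k|^2\\
&-(\beta+2\bar m)\av{q^3}+3\av{q^2\M q}.
\end{align*}
The sum runs over nonzero multiples of $\xi$, so it is at least $c\xi^2\av{q\M q}$. We also have $|\av{q^2\M q}|\le2\|q\|_\infty\av{q\M q}$ and $(\beta+2\bar m)\|q\|^2\le C\av{q\M q}$. Hence there is $c_0=c_0(s)\in(0,\frac14]$ such that the right side is nonnegative when $\|q\|_\infty\le c_0\xi^2$.

By continuity, choose $a$ so that the maximum of $\|q\|_\infty$ over $[0,t]$ equals $c_0\xi^2$, and let it be attained at $t'$. Since $\mathcal G(0)>0$, we have $\mathcal G\ge0$ on $[0,t]$. It follows that $\|q'\|^2\le2\xi^2\|q\|^2$, and so $\av{q\M q}\le\omega\|q\|^2$. By \eqref{en},
\[
e\|q(t)\|\ge\|q(t')\|\ge c\|q(t')\|_\infty\ge c\xi^2\ge c(\omega/\nu)^{2/s}.
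\]
The larger of the two lower bounds gives (iii).
\end{proof}

\begin{remark}
For $s=2$ and $\beta\ge0$, the rate $1/t$ is optimal for every $f\in V'$. Let $q$ be the solution in (1), and let $q+z$ be the forced solution with the same data. Then
\[
\frac d{dt}\|z\|^2\le(2\beta+6\|q'\|_\infty)\|z\|^2+\|\di f\|^2/\nu .
\]
Since $N(a)=\log2$, we get $\|z(t)\|=O(\sqrt t)$ as $t\to0$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
A solution on $[t-T,t]$ satisfies $\|u(t)\|\le R(T)$. This gives the first assertion and (i). For (ii), let $S(t)$ be the solution semigroup. The attractor, which exists by \cite{GT}, is invariant and attracts the bounded set $S(1)H$. Hence $R(t)\to\max_{\mathcal A}\|u\|$ as $t\to\infty$. Now let $t\to\infty$ in parts (i) and (iii) of Theorem \ref{main}.
\end{proof}

\section{Logarithmic dissipation}\label{sec-3}
In this section we ask how weak the dissipation can be. Replace $\nu\Lambda^s$ in \eqref{KBS} by an operator $\M$ of the form \eqref{levy}. Let $f$ be smooth, and define $R(t)$ using smooth initial data.

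\begin{theorem}\label{osgood}
\begin{enumerate}[(i)]
\item If $\int^\infty\frac{dN}{N\ell(N)}<\infty$, then $R(t)<\infty$ for every $t>0$. In particular, a solution defined for all $t\in\mathbb R$ is bounded in $H$.
\item Let $\beta=0$ and $f=0$. If $\ell(N)=O(\log N)$, then $R(t)=\infty$ for all small $t$. If $\ell(N)=o(\log N)$, then $R(t)=\infty$ for all $t$.
\end{enumerate}
\end{theorem}

For example, let $p>0$ and $J(y)=|y|^{-1}\log^{p-1}(e/|y|)\mathbf 1_{\{|y|<1\}}$. Then $\ell(N)$ and the symbol of $\M$ grow like $\log^pN$. For $\beta=0$ and $f=0$, the function $R$ is finite on all of $(0,\infty)$ if and only if $p>1$.

\begin{proof}
We work with \eqref{q}. For $k>0$ the symbol of $\M$ is
\[
m(k)=2\int_0^\infty(1-\cos ky)J\,dy=2\int_0^\infty\Big(y-\frac{\sin ky}k\Big)(-dJ(y)).
\]
The second expression gives the lower bound, and the first the upper bound, in
\begin{align}\label{ml}
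c\,\ell(k)\le m(k)\le8k^2\int_0^{1/k}y\,\ell(1/y)\,dy .
\end{align}

(i) By hypothesis, the sum $\sum_jT_j$ in Corollary \ref{eig} tends to zero as $K_0\to\infty$. So $\lambda[q]\le K_0^2$ on $[t/2,t]$, with $K_0$ independent of the data. By \eqref{gs} with $p=q$, we have $\|w\|^2=\lambda[q]$ and $\di q=w+\di(w^2)$. Hence $\|\di q\|\le M:=K_0+LK_0^2$.

Let $U=\|q\|$. The frequencies $|k|\le U/(2M)$ contribute at most $U^2/4$ to $\|q\|^2$. By \eqref{en} and \eqref{ml},
\[
\dot U\le-c\,\ell\big(U/(2M)\big)U+|\beta|U+\|f\| .
\]
Since $\ell(N)\to\infty$, for large $U$ the right side is at most half of its first term. The integral $\int^\infty dU/(U\ell(U/(2M)))$ converges, so $U(t)$ is bounded independently of $U(t/2)$.

(ii) Let $\xi$ be a large multiple of $\xi_1$, and let $q(0)=c_0\xi^2\cos\xi x$. The KdV Hamiltonian $\mathcal H_1=\av{\frac12(q')^2+q^3}$ satisfies
\begin{align}\label{H1}
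\dot{\mathcal H}_1=-\frac12\int\av{(\delta_yq')^2+3(q+q(\cdot+y))(\delta_yq)^2}\,J\,dy .
\end{align}
As long as $6\|q\|_\infty\le\xi^2$, the Poincar\'e inequality for the period $2\pi/\xi$ gives $\dot{\mathcal H}_1\le0$ and $\mathcal H_1\ge\frac13\|q'\|^2$. Then $\|q'\|\le c_0\xi^3$ and $\|q\|_\infty\le Cc_0\xi^2$. For small $c_0$, these bounds therefore hold for all $t\ge0$.

Let $a>\limsup_{N\to\infty}\ell(N)/\log N$. By \eqref{ml}, $m(k)\le2a\log(1+k^2)+b$ for some $b$. As long as $\|q\|\ge1$, Jensen's inequality gives
\[
\frac d{dt}\log\|q\|\ge-2a\log(1+\xi^6)-b .
\]
So for fixed $t<1/(6a)$ and large $\xi$, we have $\|q(t)\|\ge ce^{-bt}\xi^{2-12at}$. This tends to infinity with $\xi$.
\end{proof}

\section{Discussion}\label{sec-4}
The two terms in Theorem \ref{main} have a simple heuristic meaning. A long wave of amplitude $U$ needs a time $L/U$ to break. It then turns into oscillations of wave number $k\sim(U/|\gamma|)^{1/2}$, where dispersion stops the transfer of energy to smaller scales. These oscillations decay in a time $1/(\nu k^s)$. Equating each of the two times with $1/\omega$ gives $U\sim L\omega$ and $U\sim|\gamma|(\omega/\nu)^{2/s}$. The theorem says that no initial state can hold its energy for longer.

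For $s=2$, the formal computation for a single cnoidal wave in \cite[Section 4]{GT} leads to $\|u(t)\|\sim t^{-3/4}$. The extremal rate $t^{-1}$ is larger because the waves can fill the whole period.

Several questions remain open here. We have not found the best constants in Theorem \ref{main}, nor the best dependence on $f$. The upper bounds use $\Gamma\ge0$, so they do not cover $s>2$. Finally, Theorem \ref{osgood} leaves undecided such cases as $\ell(N)\sim\log N\log\log N$. The heuristic above suggests that its integral condition is also necessary for regular kernels, but we have not proved this.

\section{Appendix}
We show that \eqref{q} has a smooth solution for all $t\ge0$ when $q(0)$ and $f$ are smooth. The symbol of $\M$ satisfies $0\le m(k)\le C(1+k^2)$. The standard energy method for KdV therefore gives a unique local smooth solution. It depends continuously on the data and continues as long as $\|q''\|$ stays bounded. We bound $\|q''\|$ on a finite time interval, with constants that may depend on the interval, the data and the equation.

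By \eqref{en}, $\|q\|$ and $\int\av{q\M q}\,dt$ are bounded. The Gagliardo-Nirenberg inequality gives $\mathcal H_1\ge\frac14\|q'\|^2-C$ and
\[
3\,|\av{(q+q(\cdot+y))\phi^2}|\le6\|q\|\,\|\phi\|_4^2\le\|\phi'\|^2+C\|\phi\|^2 .
\]
The contribution of $\M$ to $\dot{\mathcal H}_1$ is the right side of \eqref{H1}, or $-\nu\av{(q'')^2+6q(q')^2}$ in the local case. Taking $\phi=\delta_yq$ or $\phi=q'$, and adding the terms with $\beta$ and $f$, we get
\[
\dot{\mathcal H}_1\le C\big(1+\av{q\M q}+\|q'\|^2\big).
\]
So $\|q'\|$ and $\|q\|_\infty$ are bounded.

The next KdV integral is $\mathcal H_2=\av{\frac12(q'')^2+5q(q')^2+\frac52q^4}$. It satisfies $\mathcal H_2\ge\frac12\|q''\|^2-C$ and
\[
\dot{\mathcal H}_2=\av{(q''''-10qq''-5(q')^2+10q^3)(\beta q+f-\M q)} .
\]
Here $\av{q''''\M q}\ge0$, and $\|\M q\|+\|(q')^2\|\le C\|q''\|$. Hence $\dot{\mathcal H}_2\le C(1+\|q''\|^2)$, and Gronwall's inequality bounds $\|q''\|$.

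\end{document}
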